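\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}{\Sigma}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Logarithmic asymptotics of Welschinger invariants with an arbitrary proportion of imaginary points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On an arbitrary real conic bundle over $\PP^1$, we count real rational curves of degree $a$ over the base passing through $r$ real points and $s$ pairs of conjugate points. We prove that the Welschinger invariant is positive as soon as $r\ge Ca\log(2+s/a)$, unless it vanishes for a trivial reason, and we determine it up to a factor $e^{\eps a}$. For any positive proportion of real points, this gives the asymptotics $\log W_{nD}=(r+s)\log n+O(n)$ on an open cone of ample classes.
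\end{abstract}

\section{Introduction}

A Welschinger invariant \cite{W} guarantees many real rational curves only if the signs in its definition do not cancel too much. Itenberg, Kharlamov, and Shustin proved that, for configurations of real points, Welschinger and Gromov--Witten invariants have the same logarithmic growth on toric Del Pezzo surfaces \cite{IKS1,IKS3}, and later on Del Pezzo surfaces of degree at least two \cite{IKS4,IKS5}. Their results allow at most a few imaginary points, and the surfaces have bounded topology.

Removing either restriction is difficult. With many imaginary points, the tropical formulas have terms of both signs, and for at most one real point the invariants themselves can be zero or negative \cite{W2}. Beyond Del Pezzo surfaces, logarithmic equivalence is conjectured in \cite{IKS2} for all blow-ups of the plane at real points. Horev and Solomon \cite{HS} compute the invariants of blow-ups of the plane by recursions with signs. Brugall\'e \cite{B1} reduces minimal conic bundles to this case. Finashin and Kharlamov \cite{FK} compute certain sums of invariants over divisor classes on any real conic bundle.

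We remove both restrictions at once, for classes whose degree $a$ over the base of a conic bundle is small compared with the number $r$ of real points. The bundle may have any real structure with non-empty real part and any number of singular fibers. Thus all topological types of non-empty real parts of rational surfaces are included. The number $s$ of conjugate pairs may be exponentially large in $r/a$. In this range we prove positivity class by class and find the leading term (Theorem~\ref{main}). In particular, however small the fixed proportion of real points is, we obtain
$$\log W_{nD}(s)=(r+s)\log n+O(n)$$
on an open cone of ample classes. For $s=0$ this is logarithmic equivalence with the Gromov--Witten invariant. We do not reach all ample classes, so the conjecture of \cite{IKS2} is not settled in full. Surfaces without a real conic bundle are not treated.

The main geometric input is Solomon's WDVV relation, proved by Chen \cite{C}. We linearize it by inverting a derivative of the potential. This step is modeled on Dubrovin's construction of superpotentials \cite{Du}; see \cite{BB} for the link between superpotentials and open potentials. The inverse function expresses the invariants as residues, which we evaluate by the saddle point method.

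\section{Residue formula}

\subsection{Conic bundles}

Let $\Sig\to\PP^1$ be a real conic bundle: $\Sig$ is a smooth projective real surface, and each fiber is a smooth rational curve or a union of two $(-1)$-curves. Let $F$ be the class of a fiber, put $c_1=c_1(\Sig)$, and fix a connected component $L$ of $\R\Sig\ne\emptyset$. Denote by $\bar\gamma$ the conjugate of a divisor class $\gamma$.

For a class $D=\bar D$ and $r+2s=c_1\cdot D-1$, let $W_D(s)$ be the Welschinger invariant. It counts, for a generic real almost complex structure, the real rational curves of class $D$ with real branch in $L$ which pass through $r$ points of $L$ and $s$ conjugate pairs. The sign of a curve is given by the parity of the number of its solitary nodes lying in $L$. This is the invariant of \cite{W} if $\R\Sig$ is connected, and its modification from \cite{IKS4} otherwise (the invariant $W_{\Sig,L,0}$ of \cite{B1}).

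Denote by $N_\gamma\ge0$ the genus zero Gromov--Witten invariant, so that $|W_D(s)|\le N_D$. If $N_\gamma\ne0$, positivity of intersections leaves two possibilities. Either $\gamma$ is $F$ or a component of a singular fiber, and $N_\gamma=1$; or $\gamma\cdot F>0$, and $\gamma$ meets all components of fibers non-negatively.

The singular fibers are of four types:
\begin{itemize}
\item[(I)] real fibers with two real components meeting $L$;
\item[(II)] real fibers with two real components not meeting $L$;
\item[(III)] pairs of conjugate fibers;
\item[(IV)] real fibers with two conjugate components.
\end{itemize}
Let $2j$ be the number of fibers of type (IV). If $j=0$, then $\R\Sig$ is connected and $\Sig$ is a blow-up of a Hirzebruch surface with its standard real structure. If $j\ge1$, then $\R\Sig$ has $j$ components, each lying over an arc bounded by two fibers of type (IV), and $D\cdot F$ is even for every real class $D$. Put
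$$(\nu,c)=(1,\tfrac12)\quad\text{if }j=0,\qquad (\nu,c)=(2,2^{2j-5})\quad\text{if }j\ge1 .$$
Choose a component $E_i$ in each fiber, or pair of fibers, of types (I)--(III). For a real class $D$, put
$$a=D\cdot F,\qquad \ell=a/\nu,\qquad m_i=D\cdot E_i .$$
We call $\ell$ the \emph{level}. The numbers $\ell,m_i$ determine $D$ up to an integer multiple of $F$. We call $D$ \emph{admissible} if $a>0$, $0\le m_i\le a$ for all $i$, and $m_i$ is even for the fibers of type (II). If $a>0$ and $D$ is not admissible, there are no curves to count.

\subsection{Solomon's relation}

Put $x^D=p^{c_1\cdot D}q^\ell\prod y_i^{m_i}$, and define derivations by $\partial_\gamma x^D=(\gamma\cdot D)x^D$. Every $\partial_\gamma$ is a linear combination of
$$\partial_{c_1}=p\partial_p,\qquad \partial_F=\nu q\partial_q,\qquad \partial_{E_i}=y_i\partial_{y_i}.$$
When $N_\gamma\neq0$, the coefficients are $O(\gamma\cdot F+c_1\cdot\gamma)$. Let
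$$\Omega=\sum_{D,s}W_D(s)\,x^D\,\frac{u^r}{r!}\frac{t^s}{s!},\qquad \lambda=\partial_u\Omega .$$
For any real classes $A,B$ with rational coefficients, one has
\begin{equation}\label{wdvv}
(A\cdot B)\,\partial_t\lambda=\partial_A\lambda\,\partial_B\lambda-\partial_u\lambda\,\partial_A\partial_B\Omega+\mathcal A\lambda+\mathcal B,
\end{equation}
where
$$\mathcal A=\sum_\gamma n_\gamma\frac{(2t)^{c_1\cdot\gamma-1}}{(c_1\cdot\gamma-1)!}\,\partial_\gamma,\qquad
\mathcal B=\sum_{c_1\cdot\gamma\ge2} n_\gamma\frac{(2t)^{c_1\cdot\gamma-2}}{(c_1\cdot\gamma-2)!},$$
$$n_\gamma=-(-1)^{\gamma\cdot L}(A\cdot\gamma)(B\cdot\gamma)N_\gamma\,x^{\gamma+\bar\gamma}.$$
This is relation ($\R$WDVV1) of \cite[Theorem 1.1]{C}, written with Welschinger's signs as in \cite[Theorem 1]{CZ} and extended by bilinearity. For disconnected $\R\Sig$ we use its refinement by relative homology classes of half-curves, stated in \cite[Remark 1.3]{C}, and give a relative class $b$ the weight $(-1)^{b\cdot(\R\Sig\setminus L)}$. This weight removes from the sign the solitary nodes outside $L$, and it turns $(-1)^{c_1\cdot\gamma}=(-1)^{\gamma\cdot\R\Sig}$ into $(-1)^{\gamma\cdot L}$.

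The level zero part of $\Omega$ is $ux^F+\sum x^E$, summed over the components $E$ of fibers of type (I). Hence
$$\lambda=p^2\bigl(1+\mu(pu,p^2t,q,y)\bigr),\qquad \mu=\sum_{\ell\ge1}q^\ell\mu_\ell(u,t,y),$$
and $\mu_\ell$ is a polynomial of degree at most $\nu\ell$ in each $y_i$.

We use (\ref{wdvv}) for the tensors $A\otimes B=F\otimes F$ and $F\otimes c_1$, and for the linear combination
$$Q=c_1\otimes c_1-\sum_ie_i\otimes e_i-(4-j)\,F\otimes c_1 .$$
Here $e_i=E_i-F/2$ for types (I), (II), and $e_i=E_i+\bar E_i-F$ for type (III). Put $\delta_i=-e_i^2\in\{1,2\}$. Since $c_1^2=8-2j-\sum\delta_i$, the left-hand side of (\ref{wdvv}) vanishes for $Q$.

As a quadratic form, $Q$ equals $4$ on $F$, vanishes on the components of fibers of types (I)--(III), and equals $1$ on those of type (IV). If $j\ge1$, exactly four of the latter $4j$ components meet $L$, each transversally at one point, and $\partial_\gamma=\partial_F/2$ for all of them. Thus, for $Q$ and $p=1$, $t=0$, the level zero parts of $\mathcal A$ and $\mathcal B$ are
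\begin{equation}\label{zero}
\mathcal A_0=\sigma\partial_F,\qquad \mathcal B_0=-4,\qquad
\sigma=\begin{cases}0,&j=0,\\4-2j,&j\ge1.\end{cases}
\end{equation}
For $F\otimes F$ and $F\otimes c_1$ the level zero parts vanish.

Take the terms of level $\ell$ in (\ref{wdvv}) at $p=1$. For $Q$ and $t=0$, those containing $\mu_\ell$ add up to
$$\bigl(4(u\partial_u+2)-2(4-j)a-4u\partial_u+\sigma a\bigr)\mu_\ell=8(1-\ell)\mu_\ell .$$
So $Q$ and $F\otimes c_1$ give, respectively,
\begin{equation}\label{rec}
(\ell-1)\,\mu_\ell|_{t=0}=\cdots,\qquad \partial_t\mu_\ell=a\mu_\ell+\cdots .
\end{equation}
The dots stand for polynomials of degree at most two in the derivatives of the parts of $\Omega$ of levels $1,\dots,\ell-1$. Their coefficients lie in $\R[y][[t]][u]$ and have degree at most two in $u$. For $\ell=1$, the dots do not depend on $u$.

\subsection{Exponential polynomials}

Put
$$\Theta(y)=c\prod_{\rm (I),(III)}(1+y_i)^\nu\prod_{\rm (II)}(1+y_i^2).$$

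\begin{lemma}\label{exp}
One has $\mu_\ell=\sum_{|n|\le\ell}p_{\ell,n}(u)\,e^{\nu nu}$, where $p_{\ell,n}\in\R[y][[t]][u]$ has degree at most $4(\ell-1)$ in $u$. Moreover, $p_{1,1}=\Theta e^{\nu t}$.
\end{lemma}

\begin{proof}
By (\ref{rec}) and induction, it suffices to treat $\ell=1$.

Let $j=0$. For every $m$ with entries $0$ and $1$ there are real classes with $a=1$ and these multiplicities. They are classes of smooth sections, and their invariants equal $1$ whenever $r,s\ge0$. So the coefficient of $y^m$ in $\mu_1$ is $e^t\cosh u$ or $e^t\sinh u$, as required.

Let $j\ge1$. It is enough to show that, for admissible $D$ with $a=2$,
\begin{equation}\label{one}
W_D(s)=2^{\,r+s+2j-5+\#\{i\,:\,m_i=1\}}\qquad\text{if }r\ge2
\end{equation}
(cf.\ the computations for minimal conic bundles in \cite{B1}). Replacing $E_i$ by $F-E_i$ if necessary, assume that $m_i\le1$. Contract all the curves $E_i$ and $\bar E_i$. This preserves the invariant, provided that each curve with $m_i=1$ is replaced by a point condition \cite{DH}. It remains to consider relatively minimal bundles. For these $r$ is odd, and the deformation class is determined by $j$ \cite{DK}. Write $w_j(r,s)$ for their invariants with $a=2$.

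For $j=1$ the surface is an ellipsoid blown up at two conjugate points, and plane sections give $w_1(3,0)=1$. Let $r\ge3$. The second relation in (\ref{rec}) gives $w_1(r,s+1)=2w_1(r,s)$. Welschinger's formula (\cite{W}, see also \cite{B2}) states that $W_D(s)=W_D(s+1)+2W_{D-2E}(s)$, where $E$ is the exceptional curve over a real point. The class $D-2E$ is orthogonal to $F-E$. Contracting the latter curve, we get
$$w_1(r+2,s)=w_1(r,s+1)+2w_1(r,s)=4w_1(r,s).$$
Hence $w_1(r,s)=2^{r+s-3}$.

For $j\ge2$, let the two fibers of type (IV) bounding a sphere $S\ne L$ collide and become conjugate. The resulting bundle $\Sig'$ has $j-1$ spheres and one pair of type (III), and $[S]=\pm(F-E_1-\bar E_1)$. The surgery formula \cite[Theorem 1.1]{B1} states that the invariant of $D$ on $\Sig$ is the sum of the invariants of $D+n[S]$, $n\in\mathbb Z$, on $\Sig'$. Three of these classes are admissible, with $m_1=0,1,2$. Therefore
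$$w_j(r,s)=w_{j-1}(r,s+1)+2w_{j-1}(r,s),$$
and (\ref{one}) follows by induction.
\end{proof}

Let $\mu_\ell^+$ be the sum of the terms with $n>0$ in Lemma~\ref{exp}, and put
$$P_{\ell,k,s}(y)=\partial_u^k\partial_t^s\mu^+_\ell\big|_{u=t=0}.$$
This is a real polynomial of degree at most $a$ in each $y_i$, and it is even in the variables of type (II). The numbers $\ell,m_i$ determine the parity of $r$, so the coefficient of $y^m$ in $\mu_\ell$ is an even or an odd function of $u$. Consequently, for every admissible $D$,
\begin{equation}\label{half}
W_D(s)=2\,[y^m]P_{\ell,k,s}\qquad\text{if } k=r-1\ge4\ell .
\end{equation}
Here and below, square brackets denote the extraction of a coefficient.

\subsection{Inversion}

Put $\mathcal R=\C[y,\Theta^{-1}][[t]]$, $\xi=q\Theta e^{\nu(u+t)}$, and $\zeta=e^{-\nu u}$. By Lemma~\ref{exp}, the ratio $\mu/\xi$ belongs to $\mathcal R[u][[\xi,\zeta]]$ and equals $1$ modulo $(\xi,\zeta)$. Define
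$$w=u+\nu^{-1}\log(\mu/\xi),\qquad z=e^{-\nu w},\qquad\text{so that}\quad \mu=q\Theta e^{\nu(w+t)} .$$
The substitution $(u,\xi,\zeta)\mapsto(w,\mu,z)$ is invertible. Hence
$$u=V\in\mathcal R[w][[\mu,z]],\qquad V\equiv w \mod (\mu,z).$$

\begin{lemma}\label{linear}
Regard $V$ as a function of the independent variables $\mu,t,q,y$, with $w=\nu^{-1}\log(\mu/q\Theta)-t$. Let $\partial_{c_1}$ act as $\kappa=-1-2(1+\mu)\partial_\mu+2t\partial_t$. Then, with $p=1$,
\begin{equation}\label{lin}
\partial_A\partial_BV=\partial_\mu\bigl(-(A\cdot B)\,\partial_tV+\mathcal AV-\mathcal B\,\partial_\mu V\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The function inverse to $u\mapsto\lambda$ is $U=p^{-1}V(p^{-2}\lambda-1,p^2t,q,y)$, which explains the form of $\kappa$. Consider $\Omega^*=u\lambda-\Omega$ as a function of $\lambda,t,x$. The chain rule gives
$$\partial_\lambda\Omega^*=U,\qquad \partial_\lambda U=\frac1{\partial_u\lambda},\qquad
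\partial_A\partial_B\Omega^*=\frac{\partial_A\lambda\,\partial_B\lambda}{\partial_u\lambda}-\partial_A\partial_B\Omega ,$$
and $\partial U=-\partial\lambda/\partial_u\lambda$ for $\partial=\partial_t,\partial_\gamma$. Divide (\ref{wdvv}) by $\partial_u\lambda$ and differentiate in $\lambda$. All these operations take place in $\mathcal R[w][[\mu,z]][\mu^{-1}]$, up to powers of $p$.
\end{proof}

For a sum of terms $w^ie^{nw}$ with $i,n\in\mathbb Z$, let $\Res^+$ denote the residue at $w=0$ of its part with $n>0$.

\begin{lemma}\label{residue}
For $k\ge1$,
$$P_{\ell,k,s}=\nu\,(k-1)!\,s!\;\Theta^\ell\,[t^s]\,\Res^+\Bigl(e^{a(w+t)}\,[\mu^{\ell-1}]V^{-k}\Bigr),$$
where the coefficient of $\mu^{\ell-1}$ is taken at fixed $w$ and $z=e^{-\nu w}$.
\end{lemma}

\begin{proof}
Fix $q,t,y$ and apply $\Res^+$ order by order in $q$. It vanishes on derivatives. Therefore
$$\partial_u^k\mu^+|_{u=0}=k!\,\Res^+(\mu u^{-k-1})=(k-1)!\,\Res^+(u^{-k}\partial_u\mu).$$
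Moreover, $\Res^+$ is invariant under the change of variable $u=w+\delta$, where $\delta=V-w$, because
$$f(w+\delta)(1+\delta')-f(w)=\frac{d}{dw}\sum_{n\ge0}\frac{\delta^{n+1}}{(n+1)!}f^{(n)}(w).$$
Since $d\mu/dw=\nu\mu$, we get $\partial_u^k\mu^+|_{u=0}=\nu(k-1)!\,\Res^+(\mu V^{-k})$. Now substitute $\mu=q\Theta e^{\nu(w+t)}$ and take the coefficient of $q^\ell t^s$.
\end{proof}

\section{Logarithmic asymptotics}

\subsection{Main theorem}

For an admissible class $D$ and $r+2s=c_1\cdot D-1$, put
$$M_D(s)=2\nu\,c^\ell\,a^{r+s-2}\;\frac{\bigl((r+4s)/8\bigr)^{\ell-1}}{(\ell-1)!}
\prod_{\rm (I),(III)}\binom a{m_i}\prod_{\rm (II)}\binom{a/2}{m_i/2}.$$

\begin{theorem}\label{main}
Let $\Sig$ be a real conic bundle, $L$ a component of $\R\Sig$, and $\eps>0$. There is a constant $C_0$ such that, for every admissible class $D$ and all $r,s\ge0$ with
$$r+2s=c_1\cdot D-1,\qquad r\ge C_0\,a\log(2+s/a),$$
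the invariant $W_D(s)$ is positive and satisfies
$$e^{-\eps a}M_D(s)\le W_D(s)\le e^{\eps a}M_D(s).$$
\end{theorem}

\begin{corollary}\label{cor}
For any $0<\alpha\le1$ there is a constant $C_1$ with the following property. Let $D$ be admissible, with $c_1\cdot D\ge C_1\,D\cdot F$. If at least the fraction $\alpha$ of the $n\,c_1\cdot D-1$ points is real, then $W_{nD}(s)>0$ for all $n\ge1$, and
$$\log W_{nD}(s)=(r+s)\log n+O(n)$$
uniformly in $s$. In particular,
$$\log W_{nD}(0)=\log N_{nD}+O(n)=(c_1\cdot D)\,n\log n+O(n).$$
\end{corollary}

Indeed, the hypothesis of Theorem~\ref{main} holds when $C_1$ is large, and $\log M_{nD}(s)=(r+s)\log n+O(n)$. The last assertion follows from $W_{nD}(0)\le N_{nD}$ and Lemma~\ref{gw} below with $x=1$.

The corollary applies to $D+bF$ for any admissible $D$ and all large $b$. The surfaces $\mathbb S^2_{2,0}$ and $\mathbb S^2_{0,2}$ of \cite{IKS3} are conic bundles with $j=0$ and $j=1$, respectively. For the plane blown up at one point, the theorem concerns plane curves of degree $d$ with a prescribed real point of multiplicity $d-a$. It guarantees real solutions as soon as $Ca\log(2d/a)$ of the $2d+a-1$ simple points are real, where $C$ is an absolute constant.

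The theorem is proved in Sections \ref{sgw}--\ref{send}. From now on, $C$ denotes constants which do not depend on $D,r,s$ or $C_0$.

\subsection{A bound for Gromov--Witten invariants}\label{sgw}

Write $r_\gamma=c_1\cdot\gamma-1$, and put
$$f_a(x)=\sum_{\gamma\cdot F=a,\ r_\gamma\ge1}N_\gamma\frac{x^{r_\gamma-1}}{(r_\gamma-1)!}.$$
The exact exponent $e^{ax}$ in the next lemma is what allows $s$ to be much larger than $r$.

\begin{lemma}\label{gw}
For $a\ge1$ and $x\ge0$, one has $f_a(x)\le C^a(1+x)^{3a-3}e^{ax}$. The sum of the numbers $N_\gamma$ with $\gamma\cdot F=a$ and $r_\gamma\le2$ is at most $C^a$.
\end{lemma}

\begin{proof}
On a blown-up plane, the invariant of degree $d$ with multiplicities $d_i$ is at most $N_d/\prod d_i!$ \cite{IKS2}, and $N_d\le C^d(3d-1)!$ \cite{DI}. After a deformation, and one more blow-up if necessary, this applies to $\Sig$. The classes with $N_\gamma\neq0$, $\gamma\cdot F=a$, and $r_\gamma\le2$ have coordinates $O(a)$. The multinomial theorem now gives the second assertion.

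Let $B$ be an ample class. For $r_\gamma\ge3$, the WDVV recursion \cite{KM,GP} expresses $(F\cdot B)N_\gamma$ as
$$\sum_{\gamma_1+\gamma_2=\gamma}N_{\gamma_1}N_{\gamma_2}(\gamma_1\cdot\gamma_2)\,a_1
\left[(B\cdot\gamma_2)\binom{r_\gamma-3}{r_{\gamma_1}-1}-(B\cdot\gamma_1)\binom{r_\gamma-3}{r_{\gamma_1}}\right],$$
where $a_i=\gamma_i\cdot F$. In every non-zero summand $\gamma_1\cdot\gamma_2\ge0$, so we may drop the subtracted terms. The only remaining term with $a_1a_2=0$ has $\gamma_2=F$ and equals $a^2(F\cdot B)N_{\gamma-F}$. In the other terms, with $n_i=a_i+r_{\gamma_i}-1$, we have $\gamma_1\cdot\gamma_2\le C(a_1n_2+a_2n_1)$ and $B\cdot\gamma_2\le Cn_2$. Hence, coefficientwise,
$$f_a''\le a^2f_a+C\sum_{\substack{a_1+a_2=a\\ a_1,a_2\ge1}}
\bigl(a_1^2\,f_{a_1}\,\mathcal N^2f_{a_2}+a_1a_2\,\mathcal Nf_{a_1}\,\mathcal Nf_{a_2}\bigr),$$
where $\mathcal N$ acts on $f_b$ as $b+x\,d/dx$.

Assume that $f_b(x)\le K_bb^{-2}(1+x)^{3b-3}e^{bx}$ for $1\le b<a$ and all $x\ge0$. Since the coefficients are non-negative, $f_b^{(i)}(x)\le i!\,b^if_b(x+1/b)$. So the sum above is at most
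$$C(1+x)^{3a-4}e^{ax}\sum K_{a_1}K_{a_2}.$$
Integrate against the kernel $a^{-1}\sinh a(x-x')$, and use $f_a(0),f_a'(0)\le C^a$. This gives the assumed bound for $b=a$, with $K_a=C^a+C\sum K_{a_1}K_{a_2}$. The generating function of this recursion is algebraic, so $K_a$ grows at most exponentially.
\end{proof}

\subsection{Convergence of the inverse function}

We use the standard Cauchy--Kovalevskaya estimate in Nagumo's form.

\begin{lemma}\label{ck}
Let $g_n$ be holomorphic vector functions on a bounded domain in $\C^N$, and let $d$ be the minimum of $1$ and the distance to the boundary. Suppose that $|g_0|\le1$ and, for some $K\ge1$,
$$n^2|g_n|\le K^n+\sum_{i=1}^nK^i\sum_{|\beta|\le2}n^{2-|\beta|}\,|\partial^\beta g_{n-i}|\qquad(n\ge1).$$
Then $|g_n|\le(C_NK/d^2)^n$, where $C_N$ depends only on $N$.
\end{lemma}

\begin{proof}
If $|g|\le Md^{-h}$, Cauchy's inequality gives $|\partial g|\le e(h+1)Md^{-h-1}$. So $M_n=\sup d^{2n}|g_n|$ satisfies $M_n\le K^n+C'_N\sum_{i\ge1} K^iM_{n-i}$. The claim follows by induction.
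\end{proof}

Put $\Delta(t)=|t|-\re t$, and fix a compact set $\mathcal Y\subset\{\Theta\ne0\}$.

\begin{lemma}\label{conv}
There is $\rho>0$ such that
$$V=\varpi(\mu)\,w+t\,\psi_1(\mu)+\psi_0(\mu,y)+\sum_{l\ge1}z^l(\alpha_lw+\beta_l),$$
where all coefficients are holomorphic for $|\mu|\le\rho$, $t\in\C$, and $y$ near $\mathcal Y$. They satisfy
$$\varpi=1-\frac\mu8+O(\mu^2),\qquad \psi_1=-\frac\mu2+O(\mu^2),\qquad \psi_0=O(\mu),$$
$$|\alpha_l|+|\beta_l|\le\bigl(C(2+|t|)^Ce^{\nu\Delta(t)}\bigr)^l .$$
\end{lemma}

\begin{proof}
Since $z=q\Theta e^{\nu t}/\mu$, we can write $V=\sum_{l\ge0} q^lV_l$ with $\mu^lV_l\in\mathcal R[w][[\mu]]$. Note that $\partial_Fw=\partial_tw=-1$.

\emph{The term $V_0$.} Equation (\ref{lin}) for $F\otimes F$ gives $\partial_F^2V_0=0$. So $V_0=\varpi w+\psi$ with $\varpi,\psi\in\mathcal R[[\mu]]$, and $\varpi=1$, $\psi=0$ at $\mu=0$.

The equation for $F\otimes c_1$ gives $\kappa\varpi=2\partial_\mu\partial_tV_0$. The coefficient of $w$ shows that $\varpi$ does not depend on $t$. The remaining terms give $\partial_\mu\partial_t\psi=-\varpi/2-\mu\,\partial_\mu\varpi$. Thus $\psi=\psi_0+t\psi_1$, with $\psi_1$ determined by $\varpi$ and $\psi_1=-\mu/2+O(\mu^2)$.

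By (\ref{zero}), the equation for $Q$ at $t=0$ gives $\mathcal L\varpi=0$ and $\mathcal L\psi_0=g$, where
$$\mathcal L=4\mu(2+\mu)\partial_\mu^2+8(1+\mu)\partial_\mu+1-\sum_i(\delta_iy_i\partial_{y_i})^2 .$$
Here $g$ is a combination of derivatives of $\varpi$ with coefficients in $\C[y,\Theta^{-1},\mu^{\pm1}]$. For a series $\sum b_n(y)\mu^n$, one has
$$[\mu^n]\,\mathcal L\Bigl(\sum b_h\mu^h\Bigr)=8(n+1)^2b_{n+1}+\Bigl((2n+1)^2-\sum_i(\delta_iy_i\partial_{y_i})^2\Bigr)b_n .$$
Hence $\varpi={}_2F_1(\frac12,\frac12;1;-\mu/2)$, which does not depend on $y$. In particular, $\psi_1$ and $g$ converge. Lemma~\ref{ck}, applied to the coefficients of $\psi_0$, shows that $\psi_0$ converges too. Choose $\rho$ so that all these series converge, and $\varpi\ne0$, for $|\mu|\le2\rho$ and $y$ near $\mathcal Y$.

\emph{The terms $V_l$, $l\ge1$.} Let $q^i\mathcal A_i$ and $q^i\mathcal B_i$ be the parts of level $i$ of $\mathcal A$ and $\mathcal B$ for $F\otimes F$. Equation (\ref{lin}) reads
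$$(\nu l-\partial_w)^2V_l=\sum_{i=1}^lq^{i-l}\,\partial_\mu(\mathcal A_i-\mathcal B_i\partial_\mu)\bigl(q^{l-i}V_{l-i}\bigr).$$
The classes contributing to level $i$ have $\gamma\cdot F=\nu i/2$. By Lemma~\ref{gw} with $x=2|t|$, the coefficients of $\mathcal A_i$ and $\mathcal B_i$ are entire in $t$ and bounded by $K^i$, where
$$K=C(2+|t|)^Ce^{\nu|t|}.$$
By induction, $V_l$ is linear in $w$, and its two coefficients are holomorphic for $0<|\mu|<2\rho$. On functions linear in $w$, the inverse of $(\nu l-\partial_w)^2$ has norm at most $C/l^2$.

Apply Lemma~\ref{ck} to these pairs of coefficients, divided by a bound for those of $V_0$. As the domain, take the product of the annulus $\rho/2<|\mu|<2\rho$, a neighborhood of $\mathcal Y$, and the unit disc centered at a given $t$. After enlarging $C$, we find that the coefficients of $V_l$ are at most $K^l$ on $|\mu|=\rho$. Finally, $\alpha_lw+\beta_l=(\mu/\Theta e^{\nu t})^lV_l$ has no pole at $\mu=0$, and the maximum principle gives the stated bound.
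\end{proof}

\subsection{Saddle points}

In the next lemma, $\|\eta\|$ is the supremum of $|\eta|$. If $\eta$ depends holomorphically on parameters, then so does $\chi$.

\begin{lemma}\label{saddle}
{\rm(a)} For each $M$ there are $\delta,\eps_0,n_0,C>0$ with the following property. Let $\phi$ and $\eta$ be holomorphic for $|\theta|<1/4$, with $|\phi|\le M$ and $\phi=-\theta^2/2+O(\theta^3)$. If $n\ge n_0$ and $\|\eta\|\le\eps_0n$, then
$$\int_{-\delta}^{\delta}e^{n\phi+\eta}\,d\theta=\sqrt{2\pi/n}\;e^\chi,\qquad|\chi|\le C(\|\eta\|+1/n).$$

{\rm(b)} There are $\eps_0,C>0$ with the following property. Let $\Gamma$ be the unit circle, with $n\ge1$ and $i\in\{0,1\}$, or the line $\re\omega=1$, with $n\ge2$ and $i=0$. If $\eta$ is holomorphic in the $\frac12$-neighborhood of $\Gamma$ and $\|\eta\|\le\eps_0n$, then
$$\frac1{2\pi\sqrt{-1}}\int_\Gamma e^{n\omega+\eta}\,\omega^{-n-i}\,d\omega=\frac{n^n}{n!}\,e^\chi,\qquad|\chi|\le C\|\eta\| .$$
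\end{lemma}

\begin{proof}
(a) Choose $\delta$ small, and then $\eps_0$ much smaller. The function $\phi+\eta/n$ has a unique critical point near $0$. At this point its value is $O(\|\eta\|/n)$ and its second derivative is $-1+O(\|\eta\|/n)$. In a holomorphic Morse coordinate, the points $\pm\delta$ lie in the two opposite valleys, at a depth bounded away from zero. Deform the path through the critical point. Laplace's method gives the claim, with relative error $O(1/n)$ uniformly in $\phi$ and $\eta$.

(b) For large $n$, apply (a) near $\omega=1$, with $\omega=e^{\sqrt{-1}\theta}$ or $\omega=1+\sqrt{-1}\theta$. The rest of $\Gamma$ contributes exponentially less if $\eps_0$ is small. For the finitely many other $n$, the integral is close to $n^n/n!$ if $\eps_0$ is small. In both cases $\chi$ is a holomorphic function of $\eta$ on the ball $\|\eta\|\le\eps_0n$. It is bounded by $Cn$ and can be chosen to vanish at $\eta=0$. The Schwarz lemma gives the estimate.
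\end{proof}

\begin{lemma}\label{value}
Put $R=k/a$ and $T=s/a$. If $R/\log(2+T)$ is large enough, depending on $\Sig$ and $\mathcal Y$, then for $y\in\mathcal Y$
$$P_{\ell,k,s}(y)=\nu\,\Theta(y)^\ell\,a^{k+s-1}\,\frac{\bigl((k+4s)/8\bigr)^{\ell-1}}{(\ell-1)!}\;e^{\chi},\qquad|\chi|\le\frac{Ca}R .$$
\end{lemma}

\begin{proof}
For $i\ge2$, the number $\Res^+(w^{-i}e^{nw})$ equals the integral of $w^{-i}e^{nw}/2\pi\sqrt{-1}$ along any vertical line in the right half-plane. By Lemma~\ref{conv}, the expansion of $V^{-k}$ contains only powers $w^{-i}$ with $i\ge k$, and it converges absolutely on vertical lines far enough to the right. So we may replace $\Res^+$ in Lemma~\ref{residue} by such an integral.

Make the substitutions
$$v=w+\frac{t\psi_1+\psi_0}{\varpi},\qquad \tau=tH(\mu),\qquad H=1-\frac{\psi_1}\varpi=1+\frac\mu2+O(\mu^2).$$
Then $w+t=v+\tau-\psi_0/\varpi$. Writing $V^{-k}=(\varpi v)^{-k}e^\eta$, we obtain
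\begin{equation}\label{int}
P_{\ell,k,s}=\nu\,(k-1)!\,s!\,\Theta^\ell\,[\mu^{\ell-1}]\Bigl(\varpi^{-k}H^se^{-a\psi_0/\varpi}\;[\tau^s]\,e^{a\tau}I\Bigr),
\end{equation}
where
$$I=\frac1{2\pi\sqrt{-1}}\int e^{av+\eta}\,v^{-k}\,dv .$$

Put $\mu_*=8\ell/(k+4s)$, and consider $|\mu|\le2\mu_*$, $|\tau|\le3T+2$. In this range $v-w$ and $\tau-t$ are bounded by a constant. Lemma~\ref{conv} and the hypothesis on $R$ give
\begin{equation}\label{eta}
|\eta|\le Ck(2+T)^Ce^{-R/4}\le ae^{-R/5}\qquad\text{for }\re v\ge\Delta(\tau)+R/4 .
\end{equation}
We treat the variables $v$, $\tau$, $\mu$ in this order.

\emph{The variable $v$.} If $\Delta(\tau)\le R/4$, put $v=R\omega$. Lemma~\ref{saddle}(b) with $n=k$ gives
\begin{equation}\label{near}
I=\frac{a^{k-1}}{(k-1)!}\,e^{\chi_1},\qquad|\chi_1|\le Cae^{-R/5}.
\end{equation}
For an arbitrary $\tau$ with $|\tau|=T$, integrate along $\re v=R+\Delta(\tau)$ instead. By (\ref{eta}) and Stirling's formula,
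\begin{equation}\label{far}
|e^{a\tau}I|\le C\sqrt k\;\frac{a^{k-1}}{(k-1)!}\;e^{s+a}\,\bigl(1+\Delta(\tau)/R\bigr)^{1-k}.
\end{equation}

\emph{The variable $\tau$.} We claim that
\begin{equation}\label{tau}
[\tau^s]\,e^{a\tau}I=\frac{a^{k-1}}{(k-1)!}\,\frac{a^s}{s!}\,e^{\chi_2},\qquad|\chi_2|\le Ca/R,
\end{equation}
with $\chi_2$ holomorphic in $\mu$. For $s=0$ this is (\ref{near}).

If $0<T\le R/16$, then (\ref{near}) holds on the whole disc $|\tau|\le2\max(T,1)$. By the Schwarz lemma, $|\chi_1(\tau)-\chi_1(0)|\le Cse^{-R/5}$ for $|\tau|\le3T/2$. So (\ref{tau}) follows from Lemma~\ref{saddle}(b) with $\tau=T\omega$ and $n=s$.

If $T>R/16$, put $h=\sqrt{R/T}<4$ and $\tau=Te^{\sqrt{-1}h\theta}$. Then
$$e^{a\tau}\tau^{-s}=e^sT^{-s}e^{k\phi},\qquad \phi=h^{-2}\bigl(e^{\sqrt{-1}h\theta}-1-\sqrt{-1}h\theta\bigr).$$
For complex $|\theta|<1/4$, the function $\phi$ is bounded uniformly in $h$. There we also have $|\tau|\le3T$ and $\Delta(\tau)\le R/4$. By (\ref{near}), Lemma~\ref{saddle}(a) with $n=k$, and Stirling's formula, the arc $-\delta\le\theta\le\delta$ of the Cauchy integral contributes an expression of the form (\ref{tau}). On the rest of the circle, $\Delta(\tau)\ge2\delta^2R/\pi^2$. By (\ref{far}), the relative contribution of this part is at most
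$$C\sqrt{ks}\;e^{Ca}\,(1+2\delta^2/\pi^2)^{1-k}.$$
Since $a=k/R$ and $\log(2+T)/R$ is small, this is $O(1/k)$. The claim is proved.

\emph{The variable $\mu$.} Put $\mu=\mu_*\omega$. By Lemma~\ref{conv},
$$\varpi^{-k}H^se^{-a\psi_0/\varpi}e^{\chi_2}=\exp\bigl(\ell\omega+O(a/R)\bigr)\qquad\text{for }|\omega|\le2 .$$
By Lemma~\ref{saddle}(b) with $n=\ell$ and $i=0$, the coefficient of $\mu^{\ell-1}$ in this function is
$$\frac{(\ell/\mu_*)^{\ell-1}}{(\ell-1)!}\,e^{O(a/R)}.$$
Substitution in (\ref{int}) completes the proof.
\end{proof}

\subsection{End of the proof}\label{send}

It remains to pass from the values of $P_{\ell,k,s}$ to its coefficients.

\begin{lemma}\label{roots}
Let $0<\delta<1/4$, and let $f$ be a real polynomial of degree at most $d_i$ in $Y_i$. Suppose that $f/\prod(1+Y_i)^{d_i}$ does not vanish when every $Y_i$ lies in $\{|1+Y|\ge\delta\}\cup\{\infty\}$. Then, for $0\le n_i\le d_i$, the ratio of $[Y^n]f$ to $f(0)\prod\binom{d_i}{n_i}$ is positive, and its logarithm is $O(\delta\sum d_i)$.
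\end{lemma}

\begin{proof}
Fix $Y_2,Y_3,\dots$ in the indicated set, taking the leading coefficient in those variables which equal $\infty$. Then $f$ has degree exactly $d_1$ in $Y_1$, and all its roots lie in the disc $|1+Y_1|<\delta$. By the Gauss--Lucas theorem, its derivative of order $n_1$ does not vanish at $0$. So $g=[Y_1^{n_1}]f$ satisfies the hypothesis in the remaining variables.

The polynomial $f(Y_1,0,\dots,0)/f(0)$ is a product of real linear and quadratic factors. Their coefficients are within a factor $1+O(\delta)$ of those of $1+Y_1$ and $(1+Y_1)^2$, respectively, and are positive. Hence $g(0)/f(0)$ is positive and equals $\binom{d_1}{n_1}e^{O(\delta d_1)}$. Conclude by induction on the number of variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $Y_i=y_i$, $d_i=a$ for types (I), (III), and $Y_i=y_i^2$, $d_i=a/2$ for type (II). Then $\Theta^\ell=c^\ell\prod(1+Y_i)^{d_i}$. Fix a small $\delta>0$, and let $\mathcal Y$ be the set where $|y_i|\le1$ and $|1+Y_i|\ge\delta$ for all $i$.

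Take $k=r-1$. If $C_0$ is large, Lemma~\ref{value} applies, so $P_{\ell,k,s}$ does not vanish on $\mathcal Y$. Replacing $E_i$ by $F-E_i$ replaces $P_{\ell,k,s}$ by $y_i^aP_{\ell,k,s}(\dots,y_i^{-1},\dots)$. Applying Lemma~\ref{value} to each of the finitely many choices of the components $E_i$, we see that $P_{\ell,k,s}$ satisfies the hypothesis of Lemma~\ref{roots}.

The value $P_{\ell,k,s}(0)$ is positive. Indeed, at $y=0$ all the functions in the proof of Lemma~\ref{value} are real on the real axes. When the perturbation $\eta$ in Lemma~\ref{saddle} has the corresponding symmetry, the integral is real. It stays non-zero as $\eta$ is scaled to $0$, so it is positive. Thus $\chi_1$, $\chi_2$, and $\chi$ are real at real arguments.

By (\ref{half}), Lemma~\ref{roots}, and Lemma~\ref{value} at $y=0$, the invariant $W_D(s)$ is positive and
$$\Bigl|\log\frac{W_D(s)}{M_D(s)}\Bigr|\le C\delta a+\frac{C_\delta\,a}R .$$
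Choose $\delta$ so that the first term is at most $\eps a/2$. Then choose $C_0$ so that the second one is too.
\end{proof}

\end{document}
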